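\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}

\title[Quadratic differentials and energy]{Quadratic differentials and the hyperbolic energy of measured laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which measured geodesic laminations on a hyperbolic Riemann surface $X$ come from finite-area holomorphic quadratic differentials, with no assumption on the topology or the geometry of $X$. A lamination $\mu$ does so if and only if the mass of its leaves near a point is a square-integrable function on $X$. Equivalently, an explicit sum $E(\mu)$ over pairs of leaves is finite. Explicit criteria were previously known for bounded geometry and for upper-bounded pants decompositions.

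The area of the differential lies between $E(\mu)$ and $\frac{\pi^2}{4}E(\mu)$, and both constants are optimal. On closed surfaces this gives the sharp comparison between the extremal length of a lamination and the Weil--Petersson norm of the gradient of its hyperbolic length.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\HH/\Gamma$ be a Riemann surface, where $\Gamma$ is any torsion-free Fuchsian group, possibly trivial. Denote by $A(X)$ the space of holomorphic quadratic differentials $\varphi$ on $X$ whose area $\|\varphi\|=\int_X|\varphi|$ is finite. Replacing the horizontal trajectories of $\varphi$ by hyperbolic geodesics produces a measured lamination $\mu_\varphi$, and $\mu_\varphi$ determines $\varphi$ (see \cite{Saric-heights}, \cite{Saric-ft}). We write $ML_{int}(X)$ for the set of laminations obtained in this way.

When $X$ is compact, every measured lamination is in $ML_{int}(X)$ by the theorem of Hubbard and Masur \cite{HM}. This fails in general. \v Sari\'c \cite{Saric-Duke}, \cite{Saric-ft} proved that $\mu\in ML_{int}(X)$ exactly when some partial measured foliation representing $\mu$ has finite Dirichlet integral. One would like to decide this from $\mu$ itself, and that has been done for two classes of surfaces. For $X$ of bounded geometry, \v Sari\'c \cite[Theorem 1.2]{Saric-ft} showed that the condition is the square summability of the intersection numbers of $\mu$ with a suitable family of closed geodesics. For $X$ with a pants decomposition whose cuffs $\alpha_n$ have lengths bounded above, Bordenave, Dong and \v Sari\'c \cite{BDS} showed that the condition is
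$$
\sum_n\Big[\frac{i(\mu,\alpha_n)^2}{\ell(\alpha_n)}+\ell(\alpha_n)\,i(\mu,\beta_n)^2\Big]<\infty ,
$$
where $\beta_n$ is a shortest dual curve to $\alpha_n$.

Both hypotheses bound the injectivity radius from above. In particular, they exclude the disk and every surface with a funnel or a half-plane. Sagman and \v Sari\'c \cite[\S 1.1]{SS} name the lack of a criterion for general surfaces as the obstacle to extending their results on quasiconformal realizations. We give a criterion that holds on all surfaces.

We regard $\mu$ as a $\Gamma$-invariant measure on the geodesics of $\HH$. For $r>0$ and $x\in\HH$ let
$$
m_r(x)=\mu\{g:\ d(x,g)<r\}.
$$
This is a function on $X$. Next put
$$
R(d)=2\cosh d\,\log\coth\frac d2-2\quad(d>0),\qquad R(0)=\infty ,
$$
and define the {\it energy} of $\mu$ by
\begin{equation}\label{eq:E}
E(\mu)=\frac1\pi\Big[\sum_\alpha\mu(\alpha)^2\ell(\alpha)+\int_{\{g\ne g'\}/\Gamma}R(d(g,g'))\,d\mu(g)\,d\mu(g')\Big].
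\end{equation}
The sum is over the leaves $\alpha$ on $X$ of positive mass, with $\ell(\alpha)=\infty$ if $\alpha$ is not closed. The integral is over ordered pairs of leaves in $\HH$, modulo $\Gamma$. For a weighted multicurve it is a sum over oriented orthogeodesics. We prove (see Propositions \ref{prop:compare}, \ref{prop:necessary} and \ref{prop:sufficient})

\begin{thm}\label{thm:main}
Let $X=\HH/\Gamma$ be an arbitrary Riemann surface and $\mu$ a measured lamination on $X$. The following are equivalent:
\begin{enumerate}
\item $\mu=\mu_\varphi$ for a (unique) $\varphi\in A(X)$;
\item $\int_Xm_r^2\,dA<\infty$ for one, and then for every, $r>0$;
\item $E(\mu)<\infty$.
\end{enumerate}
\end{thm}

The energy also controls the area, with constants that we determine exactly (see Propositions \ref{prop:lower}, \ref{prop:upper} and \ref{prop:sharp}).

\begin{thm}\label{thm:sharp}
For every $X=\HH/\Gamma$ and every $\varphi\in A(X)$,
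$$
E(\mu_\varphi)\le\|\varphi\|\le\frac{\pi^2}{4}\,E(\mu_\varphi).
$$
Each inequality is an equality for some non-zero $\varphi$ on an annulus. Neither constant can be improved on the closed surfaces of any fixed genus at least two.
\end{thm}

The criterion can be put in the form used in \cite{Saric-ft}. Choose a maximal $\frac14$-separated set $\{x_j\}_j$ in $X$. Let $a_j$ and $b_j$ be two perpendicular geodesic arcs of length $2$ with midpoint $x_j$. Let $w_j$ be the area of the ball of radius $1$ about $x_j$ in $X$. We obtain (see Proposition \ref{prop:int})

\begin{thm}\label{thm:int}
On an arbitrary $X=\HH/\Gamma$, a measured lamination $\mu$ is in $ML_{int}(X)$ if and only if
$$
\sum_jw_j\,[\,i(a_j,\mu)^2+i(b_j,\mu)^2\,]<\infty .
$$
If $\mu=\mu_\varphi$, this sum is comparable to $\|\varphi\|$ with universal constants.
\end{thm}

Theorem \ref{thm:sharp} also has content on closed surfaces, where $\|\varphi\|$ is the extremal length $\Ext_X(\mu_\varphi)$. The function $R$ is the kernel in Riera's formula \cite{Riera} for the Weil--Petersson pairing. For a weighted simple multicurve that formula reads $\|\nabla\ell_\mu\|_{WP}^2=2E(\mu)$, and this fixes our normalization of the metric.

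\begin{cor}\label{cor:WP}
For every measured lamination $\mu$ on a closed hyperbolic surface $X$,
$$
\frac12\|\nabla\ell_\mu\|_{WP}^2\le\Ext_X(\mu)\le\frac{\pi^2}{8}\|\nabla\ell_\mu\|_{WP}^2 ,
$$
and the constants are optimal in each genus.
\end{cor}

Extremal length was estimated in hyperbolic terms by Maskit \cite{Maskit} and, with constants depending on the topology, by Minsky \cite{Minsky}. Bounds for $\|\nabla\ell_\alpha\|_{WP}$ in terms of $\ell(\alpha)$ are due to Wolpert \cite{Wolpert08} and to Bridgeman and Bromberg \cite{BB}.

The proofs use no decomposition of $X$. For the existence of $\varphi$ we smooth $\mu$ and apply \v Sari\'c's realization theorem. The argument in \S\ref{sec:necessary} is of Gehring--Hayman type (compare \cite{BHK}). The lower bound in Theorem \ref{thm:sharp} comes from an explicit calibration. It involves the function $(2-\Delta)^{-1}|\psi|^2$, familiar from the Weil--Petersson curvature \cite{Wolpert86} and from the Hessian of length \cite{Wolf12}. The upper bound comes from a barycenter map to the dual $\RR$-tree of $\mu$. The use of maps to this tree in the Hubbard--Masur theorem is due to Wolf \cite{Wolf96}.

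\section{Preliminaries}

The symbols $d$, $ds$, $dA$, $\nabla$ and $\Delta$ refer to the hyperbolic metric, and $B(x,r)$ is a ball in $\HH$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\HH$. Unless stated otherwise, $C$ and the constants in $\asymp$ are universal. A {\it measured lamination} is a $\Gamma$-invariant Radon measure on the unoriented geodesics of $\HH$ whose support consists of pairwise non-crossing geodesics, the {\it leaves}.

For quadratic differentials on the upper half-plane put $\langle\psi,\psi'\rangle=(\operatorname{Im}z)^4\psi\overline{\psi'}$ and $|\psi|_h=\langle\psi,\psi\rangle^{1/2}$. For $\varphi\in A(X)$ put $\sigma=|\varphi|_h^{1/2}$, so that $\|\varphi\|=\int_X\sigma^2dA$.

We always consider the trajectories of $\varphi$ in $\HH$. All but countably many are regular, and a horizontal and a vertical trajectory meet at most once \cite{Strebel}. Each regular trajectory $p$ converges to two distinct points of $\partial\HH$ (see \cite{MS}). Let $g_p$ be the geodesic with these endpoints. Then $\mu_\varphi$ is the image under $p\mapsto g_p$ of the transverse measure $dp$ on the horizontal trajectories. Fubini's theorem in a natural parameter gives
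\begin{equation}\label{eq:fubini}
\int_\HH h\,\sigma\,dA=\int dp\int_ph\,ds ,
\end{equation}
and the same holds for the vertical trajectories.

Following \cite[\S2]{Saric-ft}, a {\it partial measured foliation} consists of closed Jordan domains $U_i\subset X$, locally finite in their union, and submersions $v_i:U_i\to\RR$ with connected level sets such that $v_i=\pm v_j+const$ on overlaps. It is {\it proper} if every lifted leaf has two distinct ideal endpoints, apart from countably many leaves that limit to a point of the surface. In that case it straightens to a measured lamination. Its Dirichlet integral is $\int_{\cup U_i}|\nabla v_i|^2dA$.

\begin{thm}[{\v Sari\'c \cite[Theorem 1.1]{Saric-ft}; for the first kind see \cite{Saric-Duke}}]\label{thm:saric}
Let $X=\HH/\Gamma$ be arbitrary. If $\mu$ is the straightening of a proper partial measured foliation with finite Dirichlet integral, then $\mu=\mu_\varphi$ for a unique $\varphi\in A(X)$.
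\end{thm}

Fix a smooth function $\eta\ge0$ on $\HH$ with $\sum_{T\in\Gamma}\eta\circ T=1$, whose support maps properly to $X$. Suppose that $\Gamma$ acts on a measure space $Z$ preserving the measure, and that $c:Z\to\HH$ is equivariant. For an invariant function $h\geq 0$ put
$$
\int_{Z/\Gamma}h=\int_Zh\cdot(\eta\circ c).
$$
This does not depend on $c$. Indeed, given another choice $c'$, insert $1=\sum_T\eta\circ T\circ c'$ and change variables in each term. We call a change of $c$ {\it unfolding}. It also applies to absolutely integrable $h$. In (\ref{eq:E}) one can take $c(g,g')$ to be the point of $g$ nearest to $g'$ or, for an asymptotic pair, the point of $g$ at distance $1$ from $g'$.

The kernel $e^{-2d(x,y)}$ is symmetric and integrable in $y$ over $\HH$. By unfolding and Schur's test, the operator
$$
\mathcal Kh(x)=\int_\HH e^{-2d(x,y)}h(y)\,dA(y)
$$
is bounded on $L^1(X)$ and on $L^2(X)$, with norms bounded independently of $X$.

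\section{The energy of a measured lamination}

Define the {\it length measure} $\delta$ of $\mu$ by $\int h\,d\delta=\int d\mu(g)\int_gh\,ds$, and put
$$
\lambda(x)=\delta(B(x,2)),\qquad n(x)=\int e^{-2d(x,g)}d\mu(g).
$$
Note that $n(x)\le e^{2d(x,y)}n(y)$. For $S\ge0$ let
$$
\kappa(S)=1-S\arccot S=\int_0^1\frac{y^2\,dy}{y^2+S^2}.
$$
Then $\kappa(0)=1$, $\kappa'(0)=-\pi/2$ and $((1+S^2)\kappa')'=2\kappa$. Also $\kappa(\sinh t)\asymp e^{-2t}$, and the first two $t$-derivatives of $\kappa(\sinh t)$ are $O(e^{-2t})$. For non-crossing geodesics $g,g'$ and $x\in g$ put
$$
K(x,g,g')=-\tfrac12\,\kappa'(\sinh d(x,g'))\cosh d(g,g')>0 .
$$
Finally, if $g$ has endpoints $a$ and $b$, let
$$
\Theta_g=\frac{(a-b)^2\,dz^2}{(z-a)^2(z-b)^2}.
$$
Then $|\Theta_g|_h=\sech^2d(\cdot,g)$.

\begin{lem}\label{lem:integrals}
If $d=d(g,g')>0$, then
$$
\int_g\kappa(\sinh d(x,g'))\,ds=R(d),\quad\int_gK(x,g,g')\,ds=\frac\pi4R(d),\quad\int_\HH\langle\Theta_{g'},\Theta_g\rangle\,dA=\frac\pi2R(d).
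$$
If $g=g'$, the three integrals per unit length of $g$ are $1$, $\pi/4$ and $\pi/2$.
\end{lem}

\begin{proof}
Put $e=\sinh d$, so that $\arsinh(1/e)=\log\coth(d/2)$. Along $g$ we have $\sinh d(x,g')=e\cosh s$. Use the integral formula for $\kappa$ and integrate first in $s$. The first two integrals become
$$
\int_0^1\frac{2y\arsinh(y/e)}{\sqrt{y^2+e^2}}\,dy=R(d),\qquad\frac{\pi\cosh d}{2}\int_0^1\frac{y^2\,dy}{(y^2+e^2)^{3/2}}=\frac\pi4R(d).
$$
For the third, let $g$ have endpoints $0,\infty$ and let $g'$ have endpoints $0<a<b$. Then $\cosh d=\frac{b+a}{b-a}$. In polar coordinates the integral is
$$
\int_0^\pi\sin^2\vartheta\Big(\int_{\arg z=\vartheta}z\,\Theta_{g'}(z)\,dz\Big)d\vartheta .
$$
By Cauchy's theorem we may move the ray to the negative axis, where the inner integral equals $\frac{b+a}{b-a}\log\frac ba-2=R(d)$. The case $g=g'$ follows from the values of $\kappa(0)$ and $\kappa'(0)$ and from $\int_\RR\sech^3t\,dt=\pi/2$.
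\end{proof}

The first integral in the lemma is infinite for asymptotic geodesics. Unfolding therefore gives, for every $\mu$,
\begin{equation}\label{eq:potential}
\pi E(\mu)=\int_X\Big(\int\kappa(\sinh d(x,g'))\,d\mu(g')\Big)d\delta(x).
\end{equation}

\begin{prop}\label{prop:compare}
We have $E(\mu)\asymp\int_Xn^2dA\asymp\int_X\lambda^2dA$. These quantities are also comparable to $\int_Xm_r^2dA$, with constants depending only on $r$.
\end{prop}

\begin{proof}
Clearly $m_r\le e^{2r}n$. Integrating over the ball of radius $r$ about the point of $g$ nearest to $x$ gives
$$
e^{-2d(x,g)}\le C_r\int_{d(y,g)<r}e^{-2d(x,y)}dA(y).
$$
Thus $n\le C_r\mathcal Km_r$, and $\|m_r\|_2$ is comparable to $\|n\|_2$. So is $\|\lambda\|_2$, because $2m_1\le\lambda\le4m_2$. By (\ref{eq:potential}) and unfolding,
$$
E(\mu)\asymp\int_Xn\,d\delta\asymp\int_X\Big(\int_{B(x,2)}n\,dA\Big)d\delta(x)=\int_Xn\lambda\,dA .
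$$
Since $m_1^2\le Cn\lambda$ and $\lambda\le Cn$, the claim follows.
\end{proof}

Suppose now that $E(\mu)<\infty$. By (\ref{eq:E}), every atom of $\mu$ covers a closed geodesic, and the pairs of distinct asymptotic leaves form a null set. The holomorphic quadratic differential $\Theta_\mu=\int\Theta_g\,d\mu(g)$ is $\Gamma$-invariant and satisfies $|\Theta_\mu|_h\le\int|\Theta_g|_h\,d\mu\le4n\in L^2(X)$. Hence Lemma \ref{lem:integrals} and unfolding give
\begin{equation}\label{eq:flux}
\int d\mu(g)\int_g\eta(x)\Big(\int K(x,g,g')\,d\mu(g')\Big)ds=\frac{\pi^2}{4}E(\mu),
\end{equation}
\begin{equation}\label{eq:theta}
\int_X|\Theta_\mu|_h^2\,dA=\frac{\pi^2}{2}E(\mu).
\end{equation}

\begin{rem}
Formula (\ref{eq:theta}) needs the hypothesis $E(\mu)<\infty$. The vertical lines in $\HH$ with Lebesgue measure have $\Theta_\mu=0$ and $E(\mu)=\infty$.
\end{rem}

\section{Finite energy is necessary for realization}\label{sec:necessary}

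\begin{prop}\label{prop:necessary}
If $\varphi\in A(X)$, then $E(\mu_\varphi)\le C\|\varphi\|$.
\end{prop}

\begin{proof}
Let $h_0\ge0$ be in $L^2(X)$. Define
$$
h(x)=\int_{B(x,2)}h_0\,dA,\qquad h^*(y)=\sup_{x\in\HH}\frac{h(x)}{\cosh d(x,y)}.
$$
The Cauchy--Schwarz inequality gives $h(x)^2\le C\int_{B(x,2)}h_0^2\,dA$. Therefore $(h^*)^2\le C\mathcal K(h_0^2)$, and $\|h^*\|_2\le C\|h_0\|_2$.

Let $p$ be a regular horizontal trajectory and let $\pi_p$ be the nearest point projection to $g_p$. It maps $p$ onto $g_p$, and its derivative at $y$ has norm $\sech d(y,g_p)$. Consequently
$$
\int_{g_p}\eta h\,ds\le\int_p\eta(\pi_py)\,\frac{h(\pi_py)}{\cosh d(y,\pi_py)}\,ds(y)\le\int_p\eta(\pi_py)\,h^*(y)\,ds(y).
$$
Integrate in $p$, unfold from $\pi_py$ to $y$, and use (\ref{eq:fubini}). We get
$$
\int_Xh_0\lambda\,dA=\int_Xh\,d\delta\le\int_Xh^*\sigma\,dA\le C\|h_0\|_2\,\|\varphi\|^{1/2}.
$$
Thus $\|\lambda\|_2^2\le C\|\varphi\|$, and Proposition \ref{prop:compare} applies.
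\end{proof}

\section{Finite energy is sufficient for realization}\label{sec:sufficient}

In this section $E(\mu)<\infty$. We first set up notation that is used again in \S\ref{sec:upper}.

\subsection{Strands}
Replace each atom $g$ of $\mu$ by an open interval of copies of $g$. The interval has length $\mu(\{g\})$ and is ordered from one side of $g$ to the other. Discard the countably many non-atomic leaves that bound a complementary region. We call the remaining leaves and copies {\it strands}. They carry a non-atomic $\Gamma$-invariant measure $dp$, and each strand $p$ has an underlying geodesic $g_p$. On each side of $p$, the strands arbitrarily close to $p$ have positive measure. In particular, the set of strands separating two distinct strands $p,p'$ has positive measure, which we denote by $|p-p'|$. Up to a null set, the strands are the points of the dual tree of $\mu$.

Coorient $p$, and let $H_p^\pm$ be the two sides of $g_p$. For a strand $q\ne p$, let $\epsilon_p(q)=\pm1$ according to the side of $p$ on which $q$ lies. Let $t_{p,q}$ be the signed distance to $g_q$, positive on the side facing away from $p$. Let $\chi:\RR\to[0,1]$ be non-decreasing, with $\chi(t)+\chi(-t)=1$ and $\chi(-t)=O(e^{-2t})$ as $t\to\infty$. Define
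\begin{equation}\label{eq:F}
F_p(x)=\int\epsilon_p(q)\,\chi(t_{p,q}(x))\,dq .
\end{equation}
The integral converges because $n$ is finite. Reversing the coorientation changes the sign of $F_p$.

Two strands are {\it coherently} cooriented if the first is on the negative side of the second and the second is on the positive side of the first. If $p,p'$ is such a pair, then comparing the integrands gives
\begin{equation}\label{eq:monotone}
F_p(x)-F_{p'}(x)=|p-p'|+2\int_{Q}\chi(t_{p,q}(x))\,dq\ \ge\ |p-p'|>0 .
\end{equation}
Here $Q$ is the set of strands that lie between $p$ and $p'$ without separating them.

\subsection{The smoothed foliation}

\begin{prop}\label{prop:sufficient}
If $E(\mu)<\infty$, then $\mu=\mu_\varphi$ for a unique $\varphi\in A(X)$.
\end{prop}

\begin{proof}
Let $r=1/30$. Take $\chi$ smooth, with $\chi'>0$ on $(-r,r)$ and $\chi'=0$ elsewhere.

Consider two coherently cooriented strands, with signed distances $t,t'$ from a point $x$, and let $\theta$ be the angle between $\nabla t$ and $\nabla t'$ at $x$. The Minkowski product of their unit normals is
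$$
\cosh t\cosh t'\cos\theta-\sinh t\sinh t'\ge1 .
$$
If $|t|,|t'|\le3r$, this forces $\cos\theta>0.9$. Three strands, none of which separates the other two, therefore cannot all be within $3r$ of $x$: their outward normals would be pairwise almost opposite.

It follows that the strands meeting a ball $B(x_0,2r)$ are linearly ordered. Coorient them coherently, with signed distances $t_q$, and define on $B(x_0,r)$
$$
v=\int\chi(t_q)\,dq,\qquad dv=\int\chi'(t_q)\,dt_q\,dq .
$$
Only the strands at distance less than $r$ from $x$ contribute to $dv(x)$, and their normals make acute angles with each other. So the functions $v$ agree on overlaps up to sign and constants, and $dv\neq0$ exactly on the open $r$-neighborhood $N$ of the lamination. The construction is $\Gamma$-invariant. Covering $N/\Gamma$ by a locally finite family of small closed flow boxes, we obtain a partial measured foliation $\mathcal F$. Since $|\nabla v|\le Cm_r$, its Dirichlet integral is finite by Proposition \ref{prop:compare}.

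We identify the leaves of $\mathcal F$. If a strand $p$ meets $B(x_0,2r)$, then
\begin{equation}\label{eq:local}
F_p=v-s(p)\quad\text{on }B(x_0,r),
\end{equation}
where $s(p)$ is the measure of the strands that meet $B(x_0,2r)$ and lie on the negative side of $p$. By (\ref{eq:F}), $F_p>0$ on $\{t_p\ge r\}$ and $F_p<0$ on $\{t_p\le-r\}$. In between, $F_p$ has positive derivative along each geodesic orthogonal to $g_p$. Hence $\{F_p=0\}$ is a smooth graph over $g_p$ within distance $r$ of it. By (\ref{eq:local}) it is a complete leaf of $\mathcal F$, and it has the endpoints of $g_p$. All but countably many values of $v$ on $N\cap B(x_0,r)$ are of the form $s(p)$, and $s$ carries $dp$ to Lebesgue measure. So the transverse measure of $\mathcal F$ corresponds to $dp$.

The remaining values of $v$ correspond to sides of complementary regions. Define $F_p$ for such a side by (\ref{eq:F}), placing it outermost among its copies. This function still increases strictly across $\{|t_p|<r\}$, and it has no other zeros in $N$. So each of the countably many remaining leaves is a graph over an interval of $g_p$. Each of its ends converges to an endpoint of $g_p$ or to a point of $\partial N$.

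Thus $\mathcal F$ is proper and straightens to $\mu$, and Theorem \ref{thm:saric} applies.
\end{proof}

Propositions \ref{prop:compare}, \ref{prop:necessary} and \ref{prop:sufficient} prove Theorem \ref{thm:main}.

\section{The optimal lower bound for the area}\label{sec:lower}

Given $\xi\in\HH$, we use the disk coordinate $\zeta=(z-\xi)/(z-\bar\xi)$. The {\it coefficients at $\xi$} of a holomorphic quadratic differential $\psi$ on $\HH$ are the numbers $c_k$ in $\psi=\sum_{k\ge2}c_k\zeta^{k-2}d\zeta^2$. Put
$$
M_\psi(\xi)^2=\sum_{k\ge2}\frac{|c_k|^2}{k(k^2-1)^2}.
$$

\begin{lem}\label{lem:M}
If $\psi$ is $\Gamma$-invariant, then $\int_XM_\psi^2\,dA=2\int_X|\psi|_h^2\,dA$. For a geodesic $g$ we have $M_{\Theta_g}=\sech d(\cdot,g)$.
\end{lem}

\begin{proof}
With $s=|\zeta|^2$ we have $R(d(\xi,z))=\frac{1+s}{1-s}\log\frac1s-2$. Also
$$
\frac14\int_0^1s^{k-2}\Big[(1-s^2)\log\frac1s-2(1-s)^2\Big]ds=\frac1{k(k^2-1)^2}.
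$$
Integration in polar coordinates therefore gives
$$
M_\psi(\xi)^2=\frac1\pi\int_\HH R(d(\xi,z))\,|\psi|_h^2(z)\,dA(z).
$$
The kernel $R/4\pi$ is the Green's function of $2-\Delta$ on $\HH$, and its total integral is $1/2$. This gives the first claim. For $t=d(\cdot,g)$ we have $(2-\Delta)\sech^2t=4\sech^4t=4|\Theta_g|_h^2$. The second claim follows by the uniqueness of bounded solutions.
\end{proof}

The next lemma writes $\Theta_g$ as an integral along any path with the endpoints of $g$. Let $g$ be the geodesic from $\infty$ to $0$, so that $\Theta_g=dz^2/z^2$. For $\xi\in\HH$ define
$$
D(z)=(z-\xi)(z-\bar\xi),\qquad I(z)=\int_\xi^z\frac{D(w)}{w}\,dw,\qquad P(\xi)=\frac{2I(z)}{D(z)^2}\,dz^2 .
$$
Since $I$ vanishes to second order at $\xi$, the differential $P(\xi)$ is holomorphic on $\HH$ and depends smoothly on $\xi$. The definition is invariant under dilations. Hence M\"obius transformations carry it to every oriented geodesic $g$, and we then write $P_g$.

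\begin{lem}\label{lem:P}
Pointwise in $z$, $P_g(\xi)$ tends to $0$ as $\xi$ tends to the initial point of $g$, and to $\Theta_g$ as $\xi$ tends to the terminal point. The derivative $dP_g$ with respect to $\xi$ changes sign when $g$ is reversed. If $e$ is a unit tangent vector at $\xi$, then the coefficients $\omega_k$ of $dP_g(e)$ at $\xi$ satisfy
$$
\sum_{k\ge2}\frac{|\omega_k|^2}{k}\le1 .
$$
\end{lem}

\begin{proof}
As $\xi\to0$ we have $I\to z^2/2$ and $D\to z^2$. As $\xi\to\infty$ we have $I=O(|\xi|^2\log|\xi|)$ and $|D|\sim|\xi|^2$. This gives the two limits.

Write $\xi=\varrho e^{i\vartheta}$. We compute the derivatives at $\varrho=1$, where $D=z^2-2z\cos\vartheta+1$. Primes denote derivatives in $z$. Let
$$
V=\tfrac12(z-\xi)D-zI .
$$
Then $V'=\frac12(z-\xi)D'-\frac12D-I$ and $V''=(z-\xi)-D/z$. So $V$ vanishes to third order at $\xi$, and $V'''=1/z^2$.

From $\partial_\vartheta D=2z\sin\vartheta$ and $\partial_\vartheta I=2(z-\xi)\sin\vartheta$ we find
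$$
\partial_\vartheta P=8\sin\vartheta\;\frac VD\,\Big(\frac{dz}{D}\Big)^2 .
$$
The function $2I/D^2$ is homogeneous of degree $-2$ in $(\xi,z)$. Euler's identity gives
$$
\varrho\,\partial_\varrho P=-\frac{2\,[D^2-2I(zD'-D)]}{D^3}\,dz^2=4\Big(\frac VD\Big)'dz\,\frac{dz}{D}.
$$

Let $\theta_k$ be the coefficients of $\Theta_g$ at $\xi$. The third derivative is a M\"obius-equivariant map from vector fields to quadratic differentials. Therefore
$$
V\partial_z=\sum_{k\ge2}\frac{\theta_k}{k^3-k}\,\zeta^{k+1}\partial_\zeta ,\qquad\text{while}\qquad D\,\partial_z=2i\sin\vartheta\;\zeta\,\partial_\zeta .
$$
A unit vector at $\xi$ has the form $e=\sin\vartheta\,(\cos\tau\,\varrho\,\partial_\varrho+\sin\tau\,\partial_\vartheta)$. Substituting in the two formulas above, we obtain
\begin{equation}\label{eq:omega}
\omega_k=\frac{-\cos\tau+\frac ik\sin\tau}{\sin\vartheta}\cdot\frac{\theta_k}{k^2-1}.
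\end{equation}
Reversing $g$ replaces $\tau$ by $\tau+\pi$, which changes the sign. Finally $\sin\vartheta=\sech d(\xi,g)=M_{\Theta_g}(\xi)$ by Lemma \ref{lem:M}, so (\ref{eq:omega}) gives $\sum|\omega_k|^2/k\le1$.
\end{proof}

\begin{prop}\label{prop:lower}
If $\varphi\in A(X)$, then $E(\mu_\varphi)\le\|\varphi\|$.
\end{prop}

\begin{proof}
Let $\mu=\mu_\varphi$ and $\psi=\Theta_\mu$. By Proposition \ref{prop:necessary}, $E(\mu)<\infty$ and $|\psi|_h\in L^2(X)$.

Let $\xi$ lie on a regular horizontal trajectory $p$. Orient $p$ and $g_p$ in the same direction, and put $\Omega_\xi=dP_{g_p}(e)$, where $e$ is the unit tangent to $p$ at $\xi$. By Lemma \ref{lem:P}, $\Omega_\xi$ does not depend on the orientation, so it is $\Gamma$-equivariant. The same lemma gives $\int_p\Omega_\xi(z)\,ds(\xi)=\Theta_{g_p}(z)$ whenever this integral converges absolutely. We evaluate
$$
\mathcal I=\int_{(\HH\times\HH)/\Gamma}\langle\psi,\Omega_\xi\rangle(z)\,\sigma(\xi)\,dA(\xi)\,dA(z)
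$$
in two ways.

First we check that $\mathcal I$ converges absolutely. In the coordinate $\zeta$ centered at $\xi$, the Euclidean area element $da$ is at most $4e^{-2d(\xi,z)}dA$. Moreover $\int|\Omega_\xi(\zeta)|^2da=\pi\sum|\omega_k|^2/(k-1)\le2\pi$. Hence
$$
\int_\HH|\psi|_h|\Omega_\xi|_h\,dA=\int|\psi|_h\,|\Omega_\xi(\zeta)|\,da\le C\,\big(\mathcal K(|\psi|_h^2)(\xi)\big)^{1/2}.
$$
The right side is in $L^2(X)$, and so is $\sigma$.

Integrating first in $\xi$ and using (\ref{eq:fubini}), we get $\mathcal I=\int_X|\psi|_h^2\,dA$. Now integrate first in $z$. If $c_k$ are the coefficients of $\psi$ at $\xi$, then
$$
\Big|\int_\HH\langle\psi,\Omega_\xi\rangle\,dA\Big|=\frac\pi2\Big|\sum_{k\ge2}\frac{c_k\overline{\omega_k}}{k(k^2-1)}\Big|\le\frac\pi2M_\psi(\xi).
$$
With Lemma \ref{lem:M} this gives
$$
\int_X|\psi|_h^2\,dA\le\frac\pi2\int_XM_\psi\,\sigma\,dA\le\frac{\pi}{\sqrt2}\Big(\int_X|\psi|_h^2\,dA\Big)^{1/2}\|\varphi\|^{1/2}.
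$$
So $\int_X|\psi|_h^2\,dA\le\frac{\pi^2}{2}\|\varphi\|$, and (\ref{eq:theta}) finishes the proof.
\end{proof}

\section{The optimal upper bound for the area}\label{sec:upper}

Let $E(\mu)<\infty$. In this section $F_p$ is the function (\ref{eq:F}) for the choice
$$
\chi(-t)=1-\chi(t)=\tfrac12\kappa(\sinh t)\qquad(t\ge0).
$$
Let $W_p$ be the function (\ref{eq:F}) with $\chi$ replaced by the indicator of $t>0$. Up to sign, $W_p(x)$ is the measure of the strands separating $x$ from $p$. We have $W_p\ge0$ on $H_p^+$ and $W_p\le0$ on $H_p^-$.

The function $\chi$ is $C^{1,1}$, and the differential equation for $\kappa$ says that $\chi''+\chi'\tanh t=2(\chi-1_{t>0})$. Thus $F_p$ is locally $C^{1,1}$, and
\begin{equation}\label{eq:pde}
\Delta F_p=2(F_p-W_p),\qquad|F_p-W_p|+|\nabla F_p|\le Cn .
\end{equation}
Along $g_p$, the derivative of $\epsilon_p(q)\sinh t_{p,q}$ in the positive normal direction $\nu$ is the constant $\cosh d(g_p,g_q)$. Therefore
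\begin{equation}\label{eq:normal}
\partial_\nu F_p(x)=\int K(x,g_p,g_q)\,dq\qquad(x\in g_p).
\end{equation}

\subsection{A conformal metric}
An {\it interval} is the set of strands separating two given strands. The intersection of two intervals is an interval up to a null set, and countably many intervals cover all strands. So we can partition the strands, up to a null set, into countably many intervals $J$.

Coorient the strands of $J$ coherently and parametrize them by transverse measure. This identifies $J$ with a co-countable subset of a bounded real interval. By (\ref{eq:monotone}), $F_s(x)-F_{s'}(x)\ge s'-s$ for $s<s'$ in $J$. The same formula shows that $s\mapsto F_s(x)$ is continuous on $J$, because the set $Q$ shrinks to the empty set as $s'\to s$. Define
$$
u_J(x)=\sup\{s\in J:\ F_s(x)>0\},
$$
with $u_J(x)=\inf J$ if this set is empty. This is the projection to $J$ of a barycenter map to the dual tree. The monotonicity and continuity just noted give
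\begin{itemize}
\item[(a)] $|u_J(x)-u_J(x')|\le\sup_s|F_s(x)-F_s(x')|$, so $u_J$ is locally Lipschitz by (\ref{eq:pde});
\item[(b)] for $s\in J$, we have $u_J(x)=s$ if and only if $F_s(x)=0$;
\item[(c)] for $s\in J$ we have $|u_J-s|\le|F_s|$, so $|\nabla u_J|\le|\nabla F_s|$ at the points of $\{u_J=s\}$ where $u_J$ is differentiable.
\end{itemize}

Put $\rho=\sum_J|\nabla u_J|$. The gradient of $u_J$ vanishes almost everywhere on the preimage of a countable set. By (\ref{eq:monotone}), at most one strand $p$ satisfies $F_p(x)=0$. So by (b), at almost every point at most one term of the sum is non-zero. Passing to a subinterval truncates $u_J$. Taking common refinements, we see that $\rho$ does not depend on the partition, and hence is $\Gamma$-invariant.

\begin{lem}\label{lem:rho}
We have $\int_X\rho^2dA\le\frac{\pi^2}{4}E(\mu)$.
\end{lem}

\begin{proof}
Let $h\ge0$ be Lipschitz with compact support in $\HH$. By the coarea formula \cite{EG}, (b) and (c),
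\begin{equation}\label{eq:coarea}
\int h\rho^2dA\le\int dp\int_{\{F_p=0\}}h\,|\nabla F_p|\,d\mathcal H^1 .
\end{equation}
For each $p$ we have
$$
\int_{\{F_p=0\}}h|\nabla F_p|\,d\mathcal H^1\le-\int_{\{F_p>0\}}\dv(h\nabla F_p)\,dA,\qquad\int_{g_p}h\,\partial_\nu F_p\,ds=-\int_{H_p^+}\dv(h\nabla F_p)\,dA .
$$
The second relation is the divergence theorem. For the first, integrate $-\dv(h\nabla F_p)$ against $\min(1,\max(F_p,0)/\varepsilon)$. The result is $\varepsilon^{-1}\int_{\{0<F_p<\varepsilon\}}h|\nabla F_p|^2dA$. Its lower limit as $\varepsilon\to0$ is at least the line integral over the regular part of $\{F_p=0\}$, and the singular part contributes nothing to that line integral.

Let $e_p=1_{\{F_p>0\}}-1_{H_p^+}$. Where $e_p=1$ we have $F_p>0\ge W_p$, and where $e_p=-1$ we have $F_p\le0\le W_p$. So $e_p\Delta F_p\ge0$ by (\ref{eq:pde}). Subtracting the two relations gives
\begin{equation}\label{eq:leafwise}
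\int_{\{F_p=0\}}h|\nabla F_p|\,d\mathcal H^1\le\int_{g_p}h\,\partial_\nu F_p\,ds-\int e_p\nabla F_p\cdot\nabla h\,dA .
\end{equation}
Since $\nabla F_p=0$ almost everywhere on $\{F_p=0\}$, the field $e_p\nabla F_p$ does not depend on the coorientation of $p$. Thus $Y=\int e_p\nabla F_p\,dp$ is a $\Gamma$-invariant vector field.

We claim that the integral defining $Y$ converges absolutely and that $|Y|\le Cn^2$. Fix a point $x$ on no atom, and coorient every strand not passing through $x$ so that $x\in H_p^-$. If $e_p(x)\ne0$, then $F_p(x)>0$. Suppose that $p$ and $p'$ are two such strands and that neither separates the other from $x$. Reversing one of them gives a coherent pair, and (\ref{eq:monotone}) yields $F_p(x)+F_{p'}(x)<0$, a contradiction. So these strands are linearly ordered by separation from $x$. The predecessors of any one of them have measure at most
$$
-W_p(x)\le F_p(x)-W_p(x)\le Cn(x).
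$$
Hence $\{p:e_p(x)\neq0\}$ has measure at most $Cn(x)$, and the claim follows from (\ref{eq:pde}). By Proposition \ref{prop:compare}, $Y\in L^1(X)$.

As $X$ is complete, there are compactly supported Lipschitz functions $0\le h_j\uparrow1$ on $X$ with $|\nabla h_j|\le1/j$. Take $h=\eta h_j$. The invariance of $Y$ gives $\int_\HH Y\cdot\nabla h\,dA=\int_XY\cdot\nabla h_j\,dA$, which tends to $0$. Now integrate (\ref{eq:leafwise}) in $p$, use (\ref{eq:coarea}), (\ref{eq:normal}) and (\ref{eq:flux}), and let $j\to\infty$.
\end{proof}

\subsection{Comparison with the vertical trajectories}

\begin{lem}\label{lem:sign}
If $a$ is in the open arc of $\partial\HH$ bounding $H_p^+$, then $\liminf_{x\to a}F_p(x)>0$.
\end{lem}

\begin{proof}
The strands $q$ on the positive side of $p$ and sufficiently close to $p$ have positive measure, and for them $\chi(t_{p,q}(x))\to1$. By Fatou's lemma, the contribution of the positive side to (\ref{eq:F}) has positive lower limit.

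Let $x'$ be the projection of $x\in H_p^+$ to $g_p$. For $q$ on the negative side, $\cosh d(x,g_q)\ge\cosh d(x,x')\cosh d(x',g_q)$. So the contribution of the negative side is at most $Ce^{-2d(x,x')}n(x')$ in absolute value. This tends to $0$, since $x'$ converges in $\HH$.
\end{proof}

\begin{lem}\label{lem:linked}
Let $\varphi\in A(X)$. For almost every pair $(p,\gamma)$ of a horizontal and a vertical trajectory that meet, the geodesics $g_p$ and $g_\gamma$ cross.
\end{lem}

\begin{proof}
The trajectories cross exactly once, so we only have to exclude a common endpoint $a$. Both $\mu_\varphi$ and $\mu_{-\varphi}$ have finite energy by Proposition \ref{prop:necessary}. Hence, for either measure, if the geodesics ending at $a$ have positive mass, then this mass lies on a single atom, which is the axis of an element of $\Gamma$.

By Fubini's theorem, the pairs whose common endpoint is not a hyperbolic fixed point form a null set. There are countably many hyperbolic fixed points. So it remains to treat the pairs for which $g_p=g_\gamma$ is the axis of a given hyperbolic $T\in\Gamma$. The horizontal trajectories with the endpoints of this axis form a linearly ordered set with a finite non-atomic measure. The map $T$ preserves the order and the measure, so it fixes almost all of them. The same holds for the vertical trajectories. Two $T$-invariant trajectories cannot meet exactly once.
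\end{proof}

\begin{prop}\label{prop:upper}
If $\varphi\in A(X)$, then $\|\varphi\|\le\frac{\pi^2}{4}E(\mu_\varphi)$.
\end{prop}

\begin{proof}
Apply the construction above to $\mu=\mu_\varphi$. The horizontal trajectories with given endpoints are linearly ordered, and we parametrize them by transverse measure. This identifies the horizontal trajectories with the strands, equivariantly and up to null sets.

For a horizontal trajectory $p$ and a vertical trajectory $\gamma$, let $Z(p,\gamma)=\{x\in\gamma:F_p(x)=0\}$. By Lemmas \ref{lem:sign} and \ref{lem:linked}, for almost every pair that meets, $F_p$ changes sign along $\gamma$, and so $Z(p,\gamma)\neq\emptyset$. The area element of $\varphi$ is $dp\,d\gamma$. Unfolding from the point $p\cap\gamma$ to the points of $Z(p,\gamma)$, we get
$$
\|\varphi\|=\iint_{p\cap\gamma\neq\emptyset}\eta(p\cap\gamma)\,dp\,d\gamma\le\iint_{p\cap\gamma\neq\emptyset}\eta(p\cap\gamma)\,\#Z(p,\gamma)\,dp\,d\gamma\le\iint\sum_{x\in Z(p,\gamma)}\eta(x)\,dp\,d\gamma .
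$$
By (b) and the area formula for the Lipschitz functions $u_J|_\gamma$, for almost every $\gamma$ the integral in $p$ is at most $\int_\gamma\eta\rho\,ds$. Now (\ref{eq:fubini}) gives
$$
\|\varphi\|\le\int_X\rho\,\sigma\,dA\le\Big(\int_X\rho^2dA\Big)^{1/2}\|\varphi\|^{1/2},
$$
and Lemma \ref{lem:rho} finishes the proof.
\end{proof}

\section{Extremal examples and intersection numbers}

\subsection{The constants are optimal}
The function $R$ is decreasing, and it is the derivative of $2\sinh d\,\log\coth(d/2)$. In particular, $\int_0^\infty R(t)\,dt=2$.

\begin{prop}\label{prop:sharp}
The ratio $\|\varphi\|/E(\mu_\varphi)$ takes the values $1$ and $\pi^2/4$ on an annulus. It comes arbitrarily close to both values on closed surfaces of any given genus at least two.
\end{prop}

\begin{proof}
Let $X$ be the quotient of the strip $|\operatorname{Im}z|<\pi/2$ by $z\mapsto z+\ell$. Both $dz^2$ and $-dz^2$ have area $\pi\ell$. The lamination of $dz^2$ is the core geodesic with weight $\pi$, and its energy is $\pi\ell$. The lamination of $-dz^2$ consists of the geodesics orthogonal to the core, with arclength on the core as transverse measure. Its energy is $\frac\ell\pi\int_\RR R(|t|)\,dt=4\ell/\pi$.

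Now fix a genus and a pants decomposition with a cuff $\alpha$ inside a one-holed torus. Glue along $\alpha$ without twist and let $\ell=\ell(\alpha)\to0$, keeping the other Fenchel--Nielsen coordinates fixed. Constants below may depend on these coordinates. The standard collar of $\alpha$ has modulus $(\pi-o(1))/\ell$. So $\Ext(\alpha)\le(1+o(1))\ell/\pi$, while $E(\alpha)\ge\ell/\pi$. The ratio for $\alpha$ therefore tends to $1$.

Let $\beta$ be the closed geodesic in the torus that meets $\alpha$ once, orthogonally. It crosses the collar once, its length outside the collar is bounded, and $\ell(\beta)=O(\log\frac1\ell)$. The collar gives $\Ext(\beta)\ge(\pi-o(1))/\ell$.

We estimate $E(\beta)$ by (\ref{eq:potential}), integrating over a lift of $\beta$ of length $\ell(\beta)$ whose midpoint is on a lift $\tilde\alpha$ of $\alpha$. By Lemma \ref{lem:integrals}, the lifts of $\beta$ that cross $\tilde\alpha$ contribute at most
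$$
\ell(\beta)+2\sum_{k\ge1}R(k\ell)\le\ell(\beta)+4/\ell .
$$
The other lifts avoid the lifted collar about $\tilde\alpha$. Let $m'(y)$ be the number of them that meet $B(y,1)$. It is at most a constant divided by the injectivity radius at $y$. If $x$ is on our segment and $m'(y)\ne0$, then the geodesic from $x$ to $y$ passes within a bounded distance of the boundary of the collar. The injectivity radius at $y$ is then at least a constant times $\max(e^{-d(x,y)},\ell)$. So these lifts add at most
$$
C\,\mathcal Km'(x)\le C\int_0^\infty e^{-t}\min(e^t,1/\ell)\,dt=O(\log\tfrac1\ell)
$$
to the integrand at $x$. Altogether $\pi E(\beta)\le4/\ell+O(\log^2\frac1\ell)$, and the ratio for $\beta$ tends to $\pi^2/4$.
\end{proof}

This completes the proof of Theorem \ref{thm:sharp}. For weighted multicurves, Corollary \ref{cor:WP} follows from Riera's formula. It extends to all measured laminations because such multicurves are dense and both $\Ext_X(\mu)$ and $\nabla\ell_\mu$ are continuous in $\mu$ (see \cite{Ker80}, \cite{Ker85}).

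\subsection{Criteria in terms of intersection numbers}
Let $\{c_j\}_j$ be geodesic arcs or closed geodesics on $X$ of length at most $L$, where $L\geq1$. Choose $x_j\in c_j$, and let $w_j$ be the area of the ball of radius $1$ about $x_j$ in $X$. A {\it lift} of $c_j$ means an arc in $\HH$ of the same length that covers it, half-open if $c_j$ is closed. The number $i(c_j,\mu)$ is the mass of the leaves crossing a lift.

\begin{prop}\label{prop:int}
Assume that
\begin{enumerate}
\item[(i)] each point of $X$ is within distance $1$ of $x_j$ for at most $L$ indices $j$;
\item[(ii)] for each $x\in\HH$ there are at most $L$ lifts of the $c_j$, all meeting $B(x,L)$, such that every leaf of $\mu$ meeting $B(x,\frac14)$ crosses one of them.
\end{enumerate}
Then $\sum_jw_j\,i(c_j,\mu)^2$ is comparable to $E(\mu)$, with constants depending only on $L$.
\end{prop}

\begin{proof}
We have $i(c_j,\mu)\le m_{L+2}$ on the unit ball about $x_j$. By (i), the sum is at most $L\int_Xm_{L+2}^2\,dA$. By (ii),
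$$
m_{1/4}(x)^2\le L^2\sum_{d_X(x,x_j)\le2L}i(c_j,\mu)^2 .
$$
By the Bishop--Gromov inequality, the ball of radius $2L$ about $x_j$ in $X$ has area at most $C_Lw_j$. Hence $\int_Xm_{1/4}^2\,dA\le C_L\sum_jw_j\,i(c_j,\mu)^2$. Now apply Proposition \ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take the arcs $a_j$ and $b_j$ as the family. The lifts of the points $x_j$ near a given point of $\HH$, one for each $j$, are $\frac14$-separated. This gives (i) with a universal $L$.

Each ball $B(x,\frac14)$ lies in the ball of radius $\frac12$ about a lift of some $x_j$. Since $\sqrt2\tanh\frac12<\tanh1$, every geodesic meeting the latter ball crosses the lift of $a_j$ or of $b_j$ through its center. This gives (ii). The theorem follows from Proposition \ref{prop:int} and Theorems \ref{thm:main} and \ref{thm:sharp}.
\end{proof}

\begin{rem}
Let $X$ have bounded geometry, and let the $c_j$ be a uniformly locally finite family of closed geodesics of bounded length that cuts $X$ into disks and once-punctured disks of bounded perimeter. A leaf that does not end at a puncture avoids a fixed neighborhood of the cusps, so each of its segments of a fixed length crosses some $c_j$. For laminations made of such leaves, (i) and (ii) hold and the $w_j$ are comparable to $1$. The condition becomes $\sum_ji(c_j,\mu)^2<\infty$, which is the criterion of \cite{Saric-ft}.
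\end{rem}

\begin{thebibliography}{99}

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, {\it Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

\bibitem{BDS} C. Bordenave, X. Dong and D. \v Sari\'c, {\it Quadratic differentials and random walks on the dual graph of a pants decomposition}, arXiv:2604.11985.

\bibitem{BB} M. Bridgeman and K. Bromberg, {\it Strata separation for the Weil--Petersson completion and gradient estimates for length functions}, arXiv:2003.13105.

\bibitem{EG} L. C. Evans and R. F. Gariepy, {\it Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{HM} J. Hubbard and H. Masur, {\it Quadratic differentials and foliations}, Acta Math. 142 (1979), 221--274.

\bibitem{Ker80} S. Kerckhoff, {\it The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem{Ker85} S. Kerckhoff, {\it Earthquakes are analytic}, Comment. Math. Helv. 60 (1985), 17--30.

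\bibitem{MS} A. Marden and K. Strebel, {\it On the ends of trajectories}, Differential geometry and complex analysis, 195--204, Springer, 1985.

\bibitem{Maskit} B. Maskit, {\it Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 381--386.

\bibitem{Minsky} Y. Minsky, {\it Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996), 249--286.

\bibitem{Riera} G. Riera, {\it A formula for the Weil--Petersson product of quadratic differentials}, J. Anal. Math. 95 (2005), 105--120.

\bibitem{SS} N. Sagman and D. \v Sari\'c, {\it Holomorphic realizations of pairs of foliations on Riemann surfaces}, arXiv:2609.12217.

\bibitem{Saric-heights} D. \v Sari\'c, {\it The heights theorem for infinite Riemann surfaces}, Geom. Dedicata 216 (2022), Paper No. 33.

\bibitem{Saric-Duke} D. \v Sari\'c, {\it Quadratic differentials and foliations on infinite Riemann surfaces}, Duke Math. J. 173 (2024); arXiv:2207.08626.

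\bibitem{Saric-ft} D. \v Sari\'c, {\it Quadratic differentials and function theory on Riemann surfaces}, arXiv:2407.16333.

\bibitem{Strebel} K. Strebel, {\it Quadratic differentials}, Springer, 1984.

\bibitem{Wolf96} M. Wolf, {\it On realizing measured foliations via quadratic differentials of harmonic maps to $\mathbb R$-trees}, J. Anal. Math. 68 (1996), 107--120.

\bibitem{Wolf12} M. Wolf, {\it The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. 91 (2012), 129--169.

\bibitem{Wolpert86} S. Wolpert, {\it Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986), 119--145.

\bibitem{Wolpert08} S. Wolpert, {\it Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. 79 (2008), 277--334.

\end{thebibliography}

\end{document}
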